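\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{definition}[theorem]{\indent Definition}
\newtheorem{lemma}[theorem]{\indent Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Pullback attractors for wave equations with nonlinear damping\\
and critical nonlinearity: a short proof}\\[0.3cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sun, Cao and Duan proved that the non-autonomous wave equation with
nonlinear damping and critical nonlinearity, on a bounded domain in
$\R^3$, has a pullback attractor. A short proof of their theorem is
given, under both of their sets of assumptions. Compactness comes from
one energy inequality for a single solution, in which high frequencies
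are measured by the resolvent of the Laplacian. The damping and the
critical term leave the same error, namely the energy at the cut-off
frequency, and averaging over the cut-off removes it. This replaces
contractive functions, weak limits of trajectories and diagonal
subsequences.
\end{abstract}

\section{Introduction}

A damped wave equation does not smooth its initial data, so the main
task in constructing its attractor is to find a source of compactness.
We study this question for
\begin{equation}\label{eq}
u_{tt}+h(u_t)-\Delta u+f(u,t)=g(x,t),\qquad x\in\Omega,\ t>s,
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{data}
u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=s}=z_0\in X:=H_0^1(\Omega)\times L^2(\Omega).
\end{equation}
Here $\Omega\subset\R^3$ is a smooth bounded domain and
$g\in L^2_{loc}(\R;L^2(\Omega))$.

The hypotheses are those of Sun, Cao \& Duan \cite{SCD}. The damping
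$h\in C^1(\R)$ is strictly increasing and, for some $1\le p<5$,
\begin{equation}\label{h}
h(0)=0,\qquad \liminf_{|a|\to\infty}h'(a)>0,\qquad |h(a)|\le C_1(1+|a|^p).
\end{equation}
The nonlinearity $f\in C^1(\R^2)$ and its primitive
$F(a,t)=\int_0^af(b,t)\,db$ satisfy, for some $0\le q\le2$,
\begin{gather}
F_t(a,t)\le\delta^2F(a,t)+C_\delta,\qquad F(a,t)\ge-ma^2-C_m,\label{f1}\\
|f_a(a,t)|\le C_2(1+|a|^q),\qquad |f_t(a,t)|\le C_3(1+|a|^{q+1}),\label{f2}\\
f(a,t)a-C_4F(a,t)+ma^2\ge-C_m.\label{f3}
\end{gather}
The critical case is $q=2$, where $f$ need not map $H_0^1$ compactly
into $L^2$. In addition, one of the following holds.

\medskip\noindent{\bf Assumption I.} $p=1$,
$(h(a)-h(b))(a-b)\ge C_0(a-b)^2$, and
\begin{equation}\label{g}
\int_{-\infty}^te^{\beta\tau}\int_\Omega|g(x,\tau)|^2\,dx\,d\tau<\infty
\quad\text{for all }t\in\R.
\end{equation}

\noindent{\bf Assumption II.} $g\in L^\infty(\R;L^2(\Omega))$ and $F_t\le0$.

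\medskip
All constants are positive. As in \cite{SCD}, $m$, $\delta$ and
$\beta<C_0$ are small constants fixed in the construction of the
absorbing set; see \eqref{m} and \eqref{beta}. The main result of
\cite{SCD}, Theorem 5.2 there, is that a pullback attractor exists
under either assumption. It is Theorem \ref{main} below.

We recall how compactness has been obtained for such equations. The
proof in \cite{SCD} follows the method of Chueshov \& Lasiecka
\cite{CL} and Khanmamedov \cite{Kh}; see also \cite{SCD2} for uniform
attractors. One bounds the difference of two solutions by a small
number plus a so-called contractive function. One then shows that an
iterated limit of this function vanishes along weakly convergent
sequences of trajectories, and extracts a diagonal Cauchy subsequence.
The two assumptions are treated by separate estimates. The other
standard route is the energy method of Ball \cite{Ba}, which compares
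the energy identities of a sequence of solutions and of its weak limit.
Liu, Meng, Zhang \& Zhao \cite{LMZZ} have recently used it for pullback
attractors with linear damping. Lasiecka \& Narciso \cite{LN} have
adapted it to autonomous equations with $h'(a)\ge c|a|^4$, after
proving the energy identity for weak solutions.

In this paper we estimate the high frequencies of one solution
directly. Uniform smallness of high modes is a known criterion for
compactness; see Ma, Wang \& Zhong \cite{MWZ} and Kloeden \& Langa
\cite{KL}. For \eqref{eq} it meets two obstacles: a spectral projection
destroys the sign of the nonlinear damping, and the high modes of
$f(u,t)$ are not uniformly small. We use
$Q=I-(I-\e\Delta)^{-1}$ in place of a projection. Both obstacles then
reduce to one error term, $\e\,\partial_\e N_\e$, where $N_\e$ is the
high-frequency energy to be estimated. Its integral against $d\e/\e$
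is bounded by the total energy, so its average over a long range of
scales is small. This argument (Lemmas \ref{res} and \ref{tail})
covers both assumptions at once. It uses no sequence of trajectories,
no compactness in time, and no energy identity for weak solutions.

The ingredients have precedents. The positivity of
$\int h(w)(-\Delta w)$ is classical in the theory of monotone
nonlinearities \cite{LS,BS}. Differentiating the energy of a smoothed
solution is the starting point of the $I$-method \cite{CKSTT}, and
finding a good scale by averaging is a familiar device of harmonic
analysis. We have not seen them combined for the present purpose. The
absorbing sets are not new: \cite{SCD} obtains them from the arguments
of Chepyzhov \& Vishik \cite{CV} and Haraux \cite{Ha}. We include a
proof along those lines. Apart from textbook facts, we quote only a
local existence theorem for monotone evolution equations.

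We write $|\cdot|_r$ for the norm of $L^r(\Omega)$,
$(u,v)=\int_\Omega uv\,dx$ for the pairing, and
$\|z\|^2=|\nabla u|_2^2+|v|_2^2$ for the norm of $z\in X$ with
components $u,v$. The letter $C$ stands for constants that can change
from line to line. We often omit the time argument of $f$ and $F$.

Elementary bounds on $h$ and $f$ are collected in \S2. A standard
criterion for attractors is proved in \S3, and the resolvent
inequalities in \S4. The theorem is proved in \S5, and \S6 contains
two remarks.

\section{Preliminaries}

\subsection{Properties of the damping}

For $v\in H_0^1(\Omega)$ put $D(v)=(h(v),v)\ge0$. The following facts
are well known; compare \cite{Kh,SCD}.

\begin{lemma}\label{damp}
For each $\eta>0$ there is $\gamma>0$ such that
\begin{equation}\label{mono}
(h(a)-h(b))(a-b)\ge\gamma\big((a-b)^2-\eta\big)\qquad(a,b\in\R).
\end{equation}
Under Assumption I one can always take $\gamma=C_0$. Moreover,
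\begin{equation}\label{D}
|v|_2^2\le C(1+D(v)),\qquad |h(v)|_{\frac{p+1}p}\le C(1+D(v))^{\frac p{p+1}}.
\end{equation}
\end{lemma}

{\bf Proof.} Let $d=\sqrt\eta$. The function $h(a+d)-h(a)$ is
continuous and positive, and by \eqref{h} it stays away from zero for
large $|a|$. So it has a lower bound $c>0$. If $a-b\ge d$, then $[b,a]$
contains at least $(a-b)/(2d)$ non-overlapping intervals of length $d$,
which gives \eqref{mono} with $\gamma=c/(2d)$. If $|a-b|<d$, the right
side of \eqref{mono} is negative.

Taking $b=0$ and $\eta=1$ gives the first bound in \eqref{D}. For
$|a|\ge1$ we have $|h(a)|^{1/p}\le C|a|$. Hence
$|h(a)|^{(p+1)/p}\le C(1+h(a)a)$ for all $a$, which gives the second.
\hfill$\blacksquare$

\subsection{Properties of the nonlinearity}

By \eqref{f2}, $|F(\pm1,t)\mp f(0,t)|\le C_2$. The lower bound in
\eqref{f1} therefore shows that $f(0,t)$ is bounded, and so
$|f(a,t)|\le C(1+|a|^3)$. Let $u,w\in H_0^1$ with
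$|\nabla u|_2,|\nabla w|_2\le R$. The mean value theorem, H\"older's
inequality and $H_0^1\subset L^6$ give, uniformly in $t$,
\begin{gather}
|f(u)|_2+|f_t(u)|_2\le C_R,\qquad |f(u)-f(w)|_2\le C_R|\nabla(u-w)|_2,\label{lip}\\
|F(u)-F(w)|_1+|F_t(u)-F_t(w)|_1+|f(u)-f(w)|_{6/5}\le C_R|u-w|_2.\label{low}
\end{gather}

\section{A criterion for pullback attractors}

Let $U(t,s)$, $t\ge s$, be a \emph{process} on $X$, that is, a family of
continuous maps with $U(s,s)=I$ and $U(t,s)U(s,\tau)=U(t,\tau)$. A
family $\{B(t)\}$ is \emph{pullback absorbing} if, for each $t$ and each
bounded $B$, we have $U(t,s)B\subset B(t)$ for all sufficiently
negative $s$. We set
$\omega_t(B)=\bigcap_{s\le t}\overline{\bigcup_{\tau\le s}U(t,\tau)B}$.

\begin{definition}({\bf Pullback attractor})\\
A pullback attractor is a family of nonempty compact sets $\A(t)$ such
that $U(t,s)\A(s)=\A(t)$ for $t\ge s$, and
$\operatorname{dist}(U(t,s)B,\A(t))\to0$ as $s\to-\infty$ for each $t$
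and each bounded $B$. Here $\operatorname{dist}$ is the Hausdorff
semidistance.
\end{definition}

The next statement is a simple case of the standard construction; see
\cite{CLR}.

\begin{lemma}\label{crit}({\bf Existence criterion})\\
Let $\{B(t)\}$ be a pullback absorbing family of bounded sets with
$U(t,s)B(s)\subset B(t)$ for $t\ge s$. Suppose that for each $t$ and
$d>0$ there is $s\le t$ such that finitely many balls of radius $d$
cover $U(t,s)B(s)$. Then
\[
\A(t)=\bigcap_{s\le t}\overline{U(t,s)B(s)}
\]
is a pullback attractor. If $\bigcup_tB(t)$ is bounded, then
$\A(t)=\omega_t(B_0)$ for every bounded set $B_0$ that is pullback
absorbing as a constant family.
\end{lemma}

{\bf Proof.} The nonempty sets $Y(t,s)=U(t,s)B(s)$ shrink as $s$
decreases. If $x_n\in Y(t,s_n)$ with $s_n\to-\infty$, then each
$Y(t,s)$ contains all but finitely many $x_n$. Thus $\{x_n\}$ is
totally bounded, and
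\begin{equation}\label{sub}
\text{a subsequence of $x_n$ converges to a point of $\A(t)$.}
\end{equation}
It follows that $\A(t)\ne\emptyset$ and that
$\operatorname{dist}(Y(t,s),\A(t))\to0$ as $s\to-\infty$. The set
$\A(t)$ is closed and totally bounded, hence compact. For bounded $B$
and any $s\le t$, absorption at time $s$ gives
$U(t,\tau)B\subset Y(t,s)$ for all sufficiently negative $\tau$. So
$\A(t)$ attracts $B$ and contains $\omega_t(B)$.

The points of $\A(t)$ are exactly the limits of sequences $x_n$ as
above, and $Y(t',s)=U(t',t)Y(t,s)$ for $t'\ge t\ge s$. Continuity gives
$U(t',t)\A(t)\subset\A(t')$. Together with \eqref{sub} it gives the
opposite inclusion.

In the last assertion, $B_0$ absorbs $\bigcup_\tau B(\tau)$ at each
time $s$. Hence $\A(t)\subset\overline{U(t,s)B_0}$ for all $s\le t$, so
$\A(t)\subset\omega_t(B_0)$. \hfill$\blacksquare$

\section{A resolvent method for estimating high frequencies}

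Let $A=-\Delta$ with the Dirichlet condition, and let
$0<\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues. For $\e>0$ put
\[
P=P_\e=(I+\e A)^{-1},\qquad Q=Q_\e=I-P=\e AP.
\]
Both are self-adjoint contractions on $L^2$ and on $H_0^1$. They act
componentwise on $X$, where $P$ is compact. For $z\in X$ with
components $u,v$, let $u_j,v_j$ be the coefficients in an
$L^2$-orthonormal eigenbasis, and define
\begin{align*}
N_\e(z)&=(\nabla Qu,\nabla u)+(Qv,v)
 =\sum_j\frac{\e\lambda_j}{1+\e\lambda_j}\,(\lambda_ju_j^2+v_j^2),\\
S_\e(z)&=\e^{-1}|Qu|_2^2+\e|\nabla Pv|_2^2
 =\sum_j\frac{\e\lambda_j}{(1+\e\lambda_j)^2}\,(\lambda_ju_j^2+v_j^2).
\end{align*}
Thus $N_\e$ measures the energy above the frequency $\e^{-1/2}$, and
$S_\e=\e\,\partial_\e N_\e$ measures the energy near it. The series
show that $N_\e(z)$ is nondecreasing in $\e$ and that
\begin{equation}\label{NS}
\|Qz\|^2+S_\e(z)=N_\e(z)\le\|z\|^2,\qquad
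\int_0^\infty S_\e(z)\,\frac{d\e}\e=\|z\|^2.
\end{equation}

\begin{lemma}\label{res}({\bf Resolvent inequalities})\\
Let $z$ have components $u,v\in H_0^1$, with $\|z\|\le R$. Let
$0<\e\le1$, and let $\eta,\gamma$ satisfy \eqref{mono}. Then
\begin{align}
\gamma(Qv,v)-(h(v),Qv)&\le\gamma\eta|\Omega|+\gamma S_\e(z),\label{r1}\\
|(f(u)-f(Pu),Pv)|&\le C_RS_\e(z),\label{r2}\\
|Qu|_2+|Qu|_{p+1}&\le C_R\,\e^\mu,\qquad\mu=\tfrac{5-p}{4(p+1)}>0.\label{r3}
\end{align}
\end{lemma}

{\bf Proof.} Since $Pv\in H^2\cap H_0^1\subset L^\infty$, we have
$h(Pv)\in H_0^1$ and
\[
(h(Pv),Qv)=\e(h(Pv),APv)=\e\int_\Omega h'(Pv)|\nabla Pv|^2\ge0.
\]
Therefore
\[
(h(v),Qv)\ge(h(v)-h(Pv),v-Pv)\ge\gamma|Qv|_2^2-\gamma\eta|\Omega|.
\]
As $|Qv|_2^2=(Qv,v)-\e|\nabla Pv|_2^2$, this proves \eqref{r1}. By
\eqref{low},
\[
|(f(u)-f(Pu),Pv)|\le C_R|Qu|_2|Pv|_6\le C_R|Qu|_2|\nabla Pv|_2\le C_RS_\e(z).
\]
Finally, $|Qu|_2\le R\sqrt\e$ by \eqref{NS}, and $|Qu|_6\le CR$.
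Interpolation gives \eqref{r3}. \hfill$\blacksquare$

\section{Pullback attractors for the wave equation}

\subsection{Setting and main result}

We use the following standard theorem \cite[Theorem 7.2]{CEL}. Let
$\mathbb A$ be maximal monotone in a Hilbert space $H$ with
$\mathbb A0=0$, let $\mathbb B:H\to H$ be Lipschitz on bounded sets,
and let $G\in W^{1,1}_{loc}(\R;H)$. Then, for initial data in the
domain of $\mathbb A$, the equation $y'+\mathbb Ay+\mathbb By=G$ has a
unique maximal strong (locally Lipschitz) solution. This solution is
global unless its norm blows up in finite time.

Take $H=X\times\R$, with time as the last unknown, $G=(0,g,0)$, and
\[
\mathbb A(u,v,\xi)=(-v,\,Au+h(v),\,0),\qquad
\mathbb B(u,v,\xi)=(0,\,f(u,\xi),\,-1).
\]
The domain of $\mathbb A$, given by $v\in H_0^1$ and $Au+h(v)\in L^2$,
is dense. The operator is monotone because $h$ is. It is maximal
because $v+Av+h(v)=\ell$ can be solved for each $\ell\in H^{-1}$ by
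minimizing a convex coercive functional on $H_0^1$. The condition on
$\mathbb B$ follows from \eqref{lip}. So, for $g$ smooth in time and a
dense set of data, there are strong solutions $z=(u,u_t)$. They have
$u_t\in L^\infty_{loc}(H_0^1)$ and $u_{tt}\in L^\infty_{loc}(L^2)$,
which justifies all the multiplications below.

The a priori bounds \eqref{VI} and \eqref{VII} below make these
solutions global. For two of them, monotonicity, \eqref{lip} and
Gronwall's lemma give
\[
\sup_{[s,t]}\|z_1-z_2\|\le C\Big(\|z_1(s)-z_2(s)\|+\int_s^t|g_1-g_2|_2\,d\tau\Big),
\]
where $C$ depends on $t-s$ and on bounds for the solutions. Hence, if
we approximate $z_0$ and mollify $g$ in time, the strong solutions
converge in $C([s,t];X)$. Their limit is the weak (generalized)
solution, as in \cite{SCD}, and $U(t,s)z_0=z(t)$ is a process.

In the cocycle notation of \cite{SCD}, the symbols are the translates
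$\sigma_s=(f(\cdot,s+\cdot),g(\cdot,s+\cdot))$, with
$\theta_t\sigma_s=\sigma_{s+t}$ and
$\varphi(t,\sigma_s;\cdot)=U(s+t,s)$. The sets $B(s)$ and $\A(s)$ below
depend only on $\sigma_s$, so they may equally be indexed by symbols.

\begin{theorem}\label{main}({\bf Existence of the pullback attractor} \cite{SCD})\\
Assume \eqref{h}--\eqref{f3} and either Assumption I or Assumption II.
Then the process generated by \eqref{eq}--\eqref{data} has a pullback
absorbing family of bounded sets $B(t)$, and the $\omega$-limit of this
family,
\begin{equation}\label{att}
\A(t)=\bigcap_{s\le t}\overline{\bigcup_{\tau\le s}U(t,\tau)B(\tau)},
\end{equation}
is a pullback attractor in $X$. Under Assumption II there is a pullback
absorbing ball $B_0$ independent of $t$, and $\A(t)=\omega_t(B_0)$ for
every such ball.
\end{theorem}

The notation used for \eqref{att} in \cite{SCD} is discussed in \S6.

\subsection{Pullback absorbing sets}

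\begin{lemma}\label{abs}({\bf Absorbing family})\\
There is a pullback absorbing family with $U(t,s)B(s)\subset B(t)$ and
$\|z\|^2\le8\rho(t)$ on $B(t)$. Here $e^{\beta t}\rho(t)\to0$ as
$t\to-\infty$ under Assumption I, and $\rho$ is constant under
Assumption II.
\end{lemma}

{\bf Proof.} Put $\nu=\min\{1,C_4\}$. The smallness required of $m$ is
\begin{equation}\label{m}
(1+C_4)m\le\lambda_1/4.
\end{equation}
The energy $E(z,t)=1+\frac12\|z\|^2+\int_\Omega(F(u,t)+C_m)$ then
satisfies
\[
1+\tfrac14\|z\|^2\le E\le C(1+\|z\|^4).
\]
Consider a strong solution, and write $v=u_t$ and $D=D(v)$. Multiplying
\eqref{eq} by $v$ and using \eqref{D}, we get
\begin{equation}\label{E}
E'=-D+(g,v)+\int_\Omega F_t(u)\le-\tfrac12D+C(1+|g|_2^2)+\int_\Omega F_t(u).
\end{equation}
By \eqref{f1} and \eqref{f3}, $f(a)a\ge\nu F(a)-(1+C_4)(ma^2+C_m)$. So
multiplication by $u$ gives
\[
(u,v)'=|v|_2^2-|\nabla u|_2^2+(g-h(v)-f(u),u)
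\le-\nu E+2|v|_2^2+C+(g-h(v),u).
\]
Here $(g,u)\le\frac\nu4E+C|g|_2^2$, and
$|(h(v),u)|\le C(1+D)^{p/(p+1)}E^{1/2}$ by \eqref{D}. The latter bound
is at most $C(1+D)E^{1/2}$, and for $p=1$ it is also at most
$\frac\nu4E+C(1+D)$. Set $k=0$ under Assumption I and $k=\frac12$ under
Assumption II. In both cases,
\begin{equation}\label{uv}
(u,v)'\le-\tfrac\nu2E+KE^kD+CE^k(1+|g|_2^2),
\end{equation}
where $K$ depends only on $h$, $C_4$ and $\Omega$. Define
\[
V=E^{1+k}+\alpha(u,v),\qquad
\alpha=\min\Big\{\frac{\sqrt{\lambda_1}}4,\frac1{2K}\Big\}.
\]
Since $\alpha|(u,v)|\le E/2$, we have
$\frac12E^{1+k}\le V\le\frac32E^{1+k}$ and $\|z\|^2\le8V$. By \eqref{E}
and \eqref{uv},
\begin{equation}\label{V}
V'\le-\tfrac{\alpha\nu}2E+CE^k(1+|g|_2^2)+(1+k)E^k\int_\Omega F_t(u).
\end{equation}

\emph{Assumption I.} The smallness required of $\delta$ and of
$\beta<C_0$ is
\begin{equation}\label{beta}
\delta^2\le\alpha\nu/4,\qquad\beta\le\alpha\nu/6.
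\end{equation}
As $\int_\Omega F_t(u)\le\delta^2E+C$, \eqref{V} gives
$V'\le-\beta V+c(1+|g|_2^2)$ with $c$ independent of $g$. Put
\[
\rho(t)=1+c\int_{-\infty}^te^{-\beta(t-\tau)}(1+|g(\tau)|_2^2)\,d\tau.
\]
By \eqref{g}, $e^{\beta t}\rho(t)\to0$ as $t\to-\infty$. Gronwall's
lemma yields
\begin{equation}\label{VI}
V(t)-\rho(t)+1\le e^{-\beta(t-s)}\big(V(s)-\rho(s)+1\big).
\end{equation}

\emph{Assumption II.} Now \eqref{V} gives
$V'\le-\frac{\alpha\nu}2E+CE^{1/2}$. So there is a constant $\rho$ such
that $V'\le-1$ whenever $V\ge\rho$, and
\begin{equation}\label{VII}
V(t)\le\max\{\rho,\ V(s)-(t-s)\}.
\end{equation}

Both \eqref{VI} and \eqref{VII} pass to weak solutions; for the second,
note that mollifying $g$ does not increase its
$L^\infty(\R;L^2)$ norm. Also, $V$ is bounded on bounded subsets of $X$,
uniformly in time. Hence $B(t)=\{z:V(z,t)\le\rho(t)\}$ has the stated
properties. \hfill$\blacksquare$

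\subsection{Pullback asymptotic compactness}

All the compactness comes from the following estimate.

\begin{lemma}\label{tail}({\bf Decay of high frequencies})\\
Let $\eta,\gamma$ satisfy \eqref{mono}. For all $s<t$ and $R>0$,
\[
\limsup_{\e\to0}\ \sup_{\|z_0\|\le R}N_\e(U(t,s)z_0)
\le e^{-\gamma(t-s)}R^2+2\eta|\Omega|.
\]
\end{lemma}

{\bf Proof.} In this proof $C$ may depend on $s,t,R,\gamma$ and on the
equation. It does not depend on $\e\in(0,1]$, on the solution, or on
the mollification of $g$.

\emph{Step 1. The energy inequality.} Let $z$ be a strong solution with
$\|z(s)\|\le R$, and put $v=u_t$. By \eqref{VI} or \eqref{VII}, and then
by \eqref{E},
\begin{equation}\label{bd}
\sup_{[s,t]}\|z\|+\int_s^tD\,d\tau\le C.
\end{equation}
Set
\[
W=N_\e(z)+\gamma(v,Qu)+2\int_\Omega\big(F(u)-F(Pu)\big).
\]
By \eqref{low} and \eqref{r3}, $|W-N_\e(z)|\le C\e^\mu$. We multiply
\eqref{eq} by $2Qv+\gamma Qu$ and use the identities
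\begin{align*}
(u_{tt}+Au,\,2Qv+\gamma Qu)
 &=\big[N_\e(z)+\gamma(v,Qu)\big]'+\gamma N_\e(z)-2\gamma(Qv,v),\\
\Big[\int_\Omega\big(F(u)-F(Pu)\big)\Big]'
 &=(f(u),Qv)+(f(u)-f(Pu),Pv)\\
 &\qquad+\int_\Omega\big(F_t(u)-F_t(Pu)\big).
\end{align*}
The result is
\begin{align*}
W'+\gamma N_\e(z)={}&2\big[\gamma(Qv,v)-(h(v),Qv)\big]+2(f(u)-f(Pu),Pv)\\
&+2(Qg,v)+2\int_\Omega\big(F_t(u)-F_t(Pu)\big)+\gamma(g-h(v)-f(u),Qu).
\end{align*}
By \eqref{r1} and \eqref{r2}, the first line on the right is at most
$2\gamma\eta|\Omega|+CS_\e(z)$. By \eqref{D}--\eqref{low} and
\eqref{r3}, the second is at most $C|Qg|_2+C\e^\mu(1+|g|_2+D)$. On the
left we may replace $N_\e(z)$ by $W$ at the cost of $C\e^\mu$.
Gronwall's lemma and \eqref{bd} now give
\begin{equation}\label{key}
N_\e(z(t))\le e^{-\gamma(t-s)}R^2+2\eta|\Omega|+C\Lambda(\e)
+C\int_s^tS_\e(z(\tau))\,d\tau,
\end{equation}
where $\Lambda(\e)=\e^\mu+\int_s^t|Q_\e g|_2\,d\tau$. For fixed $\e$,
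each term is continuous with respect to $z\in C([s,t];X)$ and
$g\in L^2(s,t;L^2)$. So \eqref{key} also holds for weak solutions.

\emph{Step 2. Averaging over the cut-off.} The function $\Lambda$ is
nondecreasing, and $\Lambda(\e)\to0$ as $\e\to0$ by dominated
convergence. For $0<a<1$, integrate \eqref{key} against the probability
measure $d\e/(\e|\log a|)$ on $[a^2,a]$. The monotonicity of $N_\e$ and
\eqref{NS} give
\[
N_{a^2}(z(t))\le e^{-\gamma(t-s)}R^2+2\eta|\Omega|+C\Lambda(a)
+\frac C{|\log a|}\int_s^t\|z(\tau)\|^2\,d\tau.
\]
The last two terms tend to zero as $a\to0$, uniformly for
$\|z(s)\|\le R$. \hfill$\blacksquare$

\subsection{Existence of pullback attractors}

{\bf Proof of Theorem \ref{main}.} Take $B(t)$ from Lemma \ref{abs}.
Fix $t$ and $\eta>0$, and choose $\gamma$ by Lemma \ref{damp}, with
$\gamma=C_0>\beta$ under Assumption I. Under either assumption there is
$s<t$ such that $8\rho(s)e^{-\gamma(t-s)}\le\eta$. By Lemma \ref{tail}
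and \eqref{NS}, there is then $\e>0$ such that
\[
\|z-P_\e z\|^2\le N_\e(z)\le2\eta(1+|\Omega|)
\qquad\text{for all }z\in U(t,s)B(s).
\]
These points $P_\e z$ lie in the precompact set $P_\e B(t)$. Since
$\eta$ is arbitrary, Lemma \ref{crit} applies. Its attractor equals
\eqref{att}, because the sets $U(t,s)B(s)$ are nested. Under Assumption
II all $B(t)$ lie in one ball, which gives the last assertion.
\hfill$\blacksquare$

\section{Some remarks}

The strict inequality $p<5$ is used only to have $\mu>0$ in \eqref{r3}.
The critical exponent $q=2$ shows itself in \eqref{r2}, where no
positive power of $\e$ is gained. Step 2 of Lemma \ref{tail} makes such
a gain unnecessary.

The second remark concerns the statement and is not needed for the
proof. In \cite{SCD} the attractor is written $\omega_\sigma(B_\sigma)$.
Under Assumption II this is our $\omega_t(B_0)$. Under Assumption I,
\cite{SCD} relies on \cite[Theorem 7]{CLR}, where the absorbing set
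moves with the initial time as in \eqref{att}. The notation has to be
read in that way. Indeed, the absorbing ball of \cite[(5.6)]{SCD} has
squared radius
\begin{equation}\label{ball}
C_\beta\Big(1+\int_{-\infty}^te^{-\beta(t-\tau)}|g(\tau)|_2^2\,d\tau\Big),
\end{equation}
with $C_\beta$ depending only on the constants in the hypotheses. If
this ball is frozen at the final time $t$, its $\omega$-limit set need
not attract all bounded sets, as the following example shows.

Let $\Omega=\{1<|x|<2\}$, so that $\lambda_1=\pi^2$. The positive first
eigenfunction $\psi$, normalized by $\max\psi=1$, attains its maximum on
a sphere. For small $b,d>0$, take a smooth $\chi:\R\to[-b,0]$ equal to
$0$ on $(-\infty,1]$ and to $-b$ on $[1+d,\infty)$, and consider
\begin{equation}\label{ex}
w_{tt}+2\pi w_t-\Delta w+\chi(w)=\pi^2\psi.
\end{equation}
The equilibrium $y_0=(\psi,0)$ is exponentially stable, since
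$|\chi(w)|\le C|w-\psi|^2$. The solution with zero data is
$(1-(1+\pi t)e^{-\pi t})\psi$. Hence $y_0$ uniformly attracts a small
ball $B_*$ centered at $0$. On the other hand,
\[
L=\tfrac12\|(w,w_t)-y_0\|^2+\int_\Omega\int_0^w\chi(a)\,da\,dx
\]
is nonincreasing along solutions and vanishes at $y_0$. For small
$r>0$ we have $\int_\Omega((1+r)\psi-1)_+\ge cr^{3/2}$. So at
$y_1=((1+r)\psi,0)$ we have $L\le Cr^2-cbr^{3/2}+bd|\Omega|$, which is
negative if first $r$ and then $d$ are chosen small. The trajectory of
$y_1$ then stays away from $y_0$.

Now take $h(a)=2\pi a$ and $f(a)=M\chi(a/M)$, with $g=M\pi^2\psi$ for
$t<0$ and $g=0$ for $t\ge0$. For $t<0$, the substitution $u=Mw$ turns
\eqref{eq} into \eqref{ex}. Since $|f(a)|\le b|a|$ and $F\le0$,
Assumption I and \eqref{h}--\eqref{f3} hold with $C_4=1$, $m=b$ and
constants independent of $M$. Choose $M$ so large that $MB_*$ contains
the ball of squared radius $2C_\beta$. Then choose $t>0$ so large that
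the ball $B$ given by \eqref{ball} lies in $MB_*$. We obtain
$\omega_t(B)=\{U(t,0)(My_0)\}$. But $\omega_0(\{My_1\})$ is nonempty by
Theorem \ref{main}, and it does not contain $My_0$. The map $U(t,0)$ is
injective, because with linear damping the equation can be solved
backwards. Therefore $\omega_t(B)$ does not attract $\{My_1\}$.

\end{document}
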